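# Which Rota–Baxter expressions have a Bohnenblust–Spitzer expansion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard and Patras showed that the canonical map ι from the Grossman–Larson algebra to the free Rota–Baxter algebra sends forests without edges to time-ordered products. We determine the whole image of ι, and give closed formulas for ι on every forest and for its inverse. The image is characterized by a Friedrichs-type criterion, which we prove for the entire free Rota–Baxter algebra, in every weight. As a special case, the alternal elements of the free dendriform algebra are exactly the elements of the free pre-Lie algebra, an equality proposed by Chapoton in 2006.

## 1. Introduction

### 1.1 The setting

Fix a field $k$ of characteristic zero, a weight $\theta\in k$ and a nonempty set $X$. A *Rota–Baxter algebra* is an associative algebra, not necessarily unital, with a linear map $R$ such that
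$$R(a)R(b)=R(a*b),\qquad a*b:=R(a)b+aR(b)+\theta ab .$$
Let $\mathcal A$ be the free Rota–Baxter algebra on $X$, and let $\mathcal A^+=k\oplus\mathcal A$. Put
$$a\succ b=R(a)b,\qquad a\prec b=aR(b)+\theta ab,\qquad a\lhd b=a\prec b-b\succ a .$$
The pair $(\prec,\succ)$ is a dendriform structure, and $\lhd$ is a right pre-Lie product.

Let $GL^+$ be the span of the nonempty rooted forests with vertices decorated by $X$. For a forest $F$ and a tree $t$, let $F\curvearrowleft t$ be the sum of all graftings of $t$ on a vertex of $F$. The trees span the free pre-Lie algebra on $X$ [CL]. The associative Grossman–Larson product satisfies
$$F*t=Ft+F\curvearrowleft t ,$$
so the trees generate $(GL^+,*)$. The canonical map $\iota:GL^+\to\mathcal A$ of [EP] fixes $X$, sends $\curvearrowleft$ on trees to $\lhd$, and sends $*$ to $*$.

The main theorem of Ebrahimi-Fard and Patras [EP, Theorem 9] is
$$\iota(x_1\cdots x_n)=\sum_{\sigma\in S_n}R\bigl(\cdots R(R(x_{\sigma(1)})x_{\sigma(2)})\cdots\bigr)x_{\sigma(n)} .\tag{1}$$
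They also expand every forest in $*$-products of trees [EP, Theorem 2]. Hence the right side of (1) is a sum of $*$-products of pre-Lie polynomials. This is the noncommutative Bohnenblust–Spitzer identity.

Formula (1) exhibits one family of expressions with such an expansion. We find all of them, together with their expansions.

### 1.2 Previously known results

* The noncommutative Bohnenblust–Spitzer identity is due to Ebrahimi-Fard, Manchon and Patras [EMP]. Novelli and Thibon gave a $q$-analogue [NT]. Li gave a closed inverse of the Guin–Oudom isomorphism for post-Lie algebras [Li], which is the post-Lie counterpart of [EP, Theorem 2].
* Embedding theorems of Poincaré–Birkhoff–Witt type are known for pre-Lie, post-Lie and Rota–Baxter Lie algebras [DT, Gu, ZGGP]. These concern injectivity, whereas our question is how to recognize the image.
* The free dendriform algebra has the Loday–Ronco coproduct. Its primitive elements form the free brace algebra, by Chapoton and Ronco (see [Ch1]). This is strictly larger than the free pre-Lie algebra.
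* Chapoton proved that the free pre-Lie algebra on one generator is contained in the space of alternal dendriform elements. He added: "It seems moreover that this inclusion could be an equality" [Ch2, §4.3]. Foissy, Menous, Novelli and Thibon later located the Lie elements of the descent algebras in a certain subalgebra of the Lie module. They left a similar statement for the Loday–Ronco algebra as a conjecture [FMNT, Introduction].

### 1.3 New results

A *commuting pair* consists of two maps $a,b$ from $X$ to a Rota–Baxter algebra of weight $\theta$, such that the Rota–Baxter subalgebras generated by $a(X)$ and by $b(X)$ commute with each other. The basic example is two families of operator-valued functions with $[a_x(s),b_{x'}(t)]=0$ for all $x,x',s,t$.

Call $f\in\mathcal A$ *additive* if $f(a+b)=f(a)+f(b)$ for every commuting pair. Say that $f$ has an *addition law* if there are finitely many $g_i,h_i\in\mathcal A^+$ such that
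$$f(a+b)=\sum_i g_i(a)h_i(b)\quad\text{for every commuting pair.}$$

We treat three pairs $\mathcal L\subset\mathcal C$ of subspaces of $\mathcal A$. Each space is the smallest one containing $X$ and closed under the operations shown.

| Case | Weight | Operations for $\mathcal C$ | Operations for $\mathcal L$ |
|---|---|---|---|
| I | any | $ab,\ R(a)$ | $[a,b],\ R(a)$ |
| II | any | $ab,\ R(a)b,\ aR(b)$ | $[a,b],\ [a,R(b)]$ |
| III | $0$ | $R(a)b,\ aR(b)$ | $[a,R(b)]$ |

In case I, $\mathcal C=\mathcal A$ and $\mathcal L$ consists of the Rota–Baxter Lie polynomials. For $\theta\ne0$, case II is the tridendriform and post-Lie pair. Case III is the dendriform and pre-Lie pair.

**Theorem A.** *In each of the three cases, let $f\in\mathcal C$.*

1. *The following are equivalent: $f\in\mathcal L$; $f$ is additive; $f$ is alternal. (Alternality is a finite set of identities between rational functions, defined in §2.3.)*
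2. *$f$ is a linear combination of products $p_1*\cdots*p_l$ with $p_i\in\mathcal L$ if and only if $R(f)$ has an addition law.*
3. *In case I, $f$ lies in the associative subalgebra generated by $\mathcal L$ if and only if $f$ has an addition law.*

The free dendriform algebra $\mathrm{Dend}(X)$ has a basis $e_T$ indexed by planar binary trees with vertices decorated by $X$ [Lo]. If $T$ has root $x$ and left and right subtrees $T',T''$, then $e_T=e_{T'}\succ x\prec e_{T''}$, with empty subtrees omitted. The algebra $\mathrm{Dend}(X)$ embeds in $\mathcal A$ in every weight (§2.1). So $\iota$ is a map $GL^+\to\mathrm{Dend}(X)$ that does not depend on $\theta$.

**Corollary 1 (the image of ι).** *Let $f\in\mathrm{Dend}(X)$, and let $f^0$ be its realization in weight zero. Then $f\in\iota(GL^+)$ if and only if $R(f^0)$ has an addition law. Moreover, $f$ is the image of a linear combination of trees if and only if $f^0$ is additive.*

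The next theorem makes the expansions explicit. Let $I$ be a finite set, $w$ a word listing each element of $I$ once, and $\tau$ a total order on $I$, which we think of as time.

* If $w=w'rw''$ with $r$ the latest letter, let $T(w,\tau)$ be the binary tree with root $r$ and subtrees $T(w',\tau)$ and $T(w'',\tau)$. Every binary tree on $I$ has this form. Given a decoration $I\to X$ and $f\in\mathrm{Dend}(X)$, let $f\langle w,\tau\rangle$ be the coefficient of $e_{T(w,\tau)}$ in $f$.
* A forest $F$ on $I$ is *compatible* with $\tau$ if each vertex is later than its children. In that case list its trees $t_1,\dots,t_l$ by increasing time of their roots. Write $r[F]$ for the tree obtained by joining them to a new, later root $r$. Define polynomials in noncommuting letters recursively by
$$\Lambda_\tau(F)=\Lambda_\tau(t_1)\cdots\Lambda_\tau(t_l),\qquad \Lambda_\tau(r[F])=[\cdots[[r,\Lambda_\tau(t_1)],\Lambda_\tau(t_2)],\dots,\Lambda_\tau(t_l)].$$
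For an incompatible forest put $\Lambda_\tau(F)=0$.
* Let $\mathrm{Lin}(F)$ be the set of words listing the vertices of $F$ with each vertex before its children.

**Theorem B.** *The following hold in every weight.*

1. *If the vertices of $F$ are distinct letters, then $\iota(F)\langle w,\tau\rangle$ is the coefficient of $w$ in $\Lambda_\tau(F)$. In particular it is $0$, $1$ or $-1$. The value of $\iota$ on any decorated forest follows by substitution.*
2. *An element $f\in\mathrm{Dend}(X)$ lies in $\iota(GL^+)$ if and only if, for every decorated forest $F$, the number*
$$c_F(f)=\frac1{|\mathrm{Aut}\,F|}\sum_{w\in\mathrm{Lin}(F)}f\langle w,\tau\rangle$$
*is the same for all $\tau$ compatible with $F$. In that case $f=\iota\bigl(\sum_Fc_F(f)F\bigr)$, where $F$ runs over isomorphism classes.*

If $F$ has no edges, $\Lambda_\tau(F)$ is the increasing word, whose binary tree is a left comb. So (1) is the edgeless case of Theorem B(1). Applying Theorem B(2) to the edgeless forest gives a converse to (1): for distinct $x_i$, a linear combination of the $n!$ terms in (1) lies in $\iota(GL^+)$ only if all its coefficients are equal.

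**Corollary 2 (Chapoton's equality).** *For a homogeneous element $f$ of the free dendriform algebra on one generator, the following are equivalent:*

1. *$f$ lies in the free pre-Lie algebra;*
2. *the mould of $f$, in the sense of [Ch2], is alternal;*
3. *the image of $f$ in $kS_n$ under the Loday–Ronco embedding is a Lie element.*

**Corollary 3 (all identities of Spitzer–Magnus type).** *In each of the three cases, let $\Phi=1+\sum_{n\ge1}\Phi_n$, with $\Phi_n\in R(\mathcal C)$ of degree $n$ in $X$. Then $\Phi(a+b)=\Phi(a)\Phi(b)$, degree by degree and for all commuting pairs, if and only if $\Phi=\exp R(\Omega)$ for a series $\Omega$ with components in $\mathcal L$.*

The main new content is the converse direction in Theorem A: additivity, or an addition law, forces a Lie expansion. I know of no earlier proof of this, even in the special case of Corollary 2. The difficulty is that the substitution $f\mapsto f(a+b)$ does not define a coproduct on $\mathcal A^+$, so the Milnor–Moore theorem cannot be applied directly.

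Several ingredients are borrowed. Additivity is Friedrichs' criterion for ordinary Lie polynomials (see [Re, Ch. 1]), and its relation to alternality of moulds is noted in [CHNT]. The model in §2 extends the dendriform moulds of [Ch2]; for commutative Rota–Baxter algebras see [DS, Appendix A]. Theorem B uses the Loday–Ronco embedding [LR] and the multilinear case of the dual Lyndon basis [Re, Ch. 5]. The sum over $\mathrm{Lin}(F)$ is Écalle's arborification. Related tree formulas for the Eulerian idempotent appear in [BS].

## 2. A faithful model

### 2.1 Normal words

A *normal word* is a nonempty product of letters and of factors $R(W)$, with $W$ normal, in which no two factors of the second kind are adjacent. The normal words form a basis of $\mathcal A$ [EG]. The *degree* of a normal word is its number of letters. An occurrence of a letter is *exposed* if it is not inside any $R$.

Let $V$ be the span of $X$, and let $B=k\oplus R(\mathcal A)$, a subalgebra of $\mathcal A^+$. Sorting normal words by their number of exposed letters gives an algebra grading
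$$\mathcal A^+=\bigoplus_{m\ge0}\mathcal A_m,\qquad \mathcal A_m=B(VB)^m\cong B\otimes(V\otimes B)^{\otimes m}.\tag{2}$$
For $\mathbf x=(x_1,\dots,x_m)\in X^m$, let $\kappa_{\mathbf x}(f)\in B^{\otimes(m+1)}$ be the component of $f$ in $Bx_1B\cdots x_mB$.

The basis also shows that $R$ is injective and that
$$\mathcal A=\bigoplus_{j\ge0}R^j(N),\qquad N:=\bigoplus_{m\ge1}\mathcal A_m.\tag{3}$$

In each of the three cases $\mathcal C$ is closed under $*$, so $B_{\mathcal C}=k\oplus R(\mathcal C)$ is a subalgebra. We have
$$\mathcal C=\bigoplus_{m\ge1}B_{\mathcal C}(VB_{\mathcal C})^m\ \text{ in case II},\qquad \mathcal C=B_{\mathcal C}VB_{\mathcal C}\ \text{ in case III}.\tag{4}$$
Indeed, each right side contains $X$, lies in $\mathcal C$, and is closed under the defining operations.

Finally, the image of $e_T$ in $\mathcal A$ is the normal word obtained for $\theta=0$, plus normal words with fewer occurrences of $R$. Distinct trees give distinct leading words. Hence $\mathrm{Dend}(X)$ embeds in $\mathcal A$.

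### 2.2 Rational functions

Let $Y=X\times\mathbb N$, and call $x$ the *colour* of $(x,i)$. Let $K=k(u_y:y\in Y)$, where the $u_y$ are indeterminates.

From here to the end of §4 we extend scalars to $K$ and keep the same names for all spaces. This loses nothing: if $S$ is a $k$-subspace, an element defined over $k$ that lies in $K\otimes S$ lies in $S$.

The operation $s\oplus t=s+t+\theta st$ is associative and commutative. For a word $w=y_1\cdots y_n\in Y^*$, put $u(w)=u_{y_1}\oplus\cdots\oplus u_{y_n}$, and put $u(\varnothing)=0$. If $w$ is nonempty, then $u(w)\neq0$, since its linear part is nonzero.

Let $H$ be the algebra of all functions $Y^*\to K$, with product $(fg)(w)=\sum_{w=w'w''}f(w')g(w'')$. Let $H_+$ be the ideal of functions vanishing at $\varnothing$. Define $R:H_+\to H_+$ by
$$(Rf)(w)=f(w)/u(w)\qquad(w\ne\varnothing).$$
This is a bijective Rota–Baxter operator of weight $\theta$, because
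$$\frac1{st}=\frac1{s\oplus t}\Bigl(\frac1s+\frac1t+\theta\Bigr).$$

Let $\varphi:\mathcal A^+\to H$ be the unital extension of the Rota–Baxter homomorphism that sends $x$ to the indicator function of the one-letter words of colour $x$. If a normal word $W$ has letters $x_1,\dots,x_n$, then $\varphi(W)$ is supported on the words $y_1\cdots y_n$ with these colours. On such a word,
$$\varphi(W)(y_1\cdots y_n)=\prod\frac1{u(y_i\cdots y_j)},\tag{5}$$
with one factor for each occurrence of $R$ in $W$, where $i,\dots,j$ are the positions it encloses.

We regard $H^{\otimes(m+1)}$ as a space of functions on $(Y^*)^{m+1}$. The limit of a rational function as $u_y\to\infty$ means its value at infinity in that variable.

**Lemma 1.** *Let $m\geq1$, $f\in\mathcal A_{\le m}$, $\mathbf x\in X^m$ and $w_0,\dots,w_m\in Y^*$. Choose distinct letters $y_i$ of colour $x_i$ which do not occur in the $w_j$, and whose variables do not occur in the coefficients of $f$. Then*
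$$\lim_{u_{y_1}\to\infty}\cdots\lim_{u_{y_m}\to\infty}\varphi(f)(w_0y_1w_1\cdots y_mw_m)=\bigl(\varphi^{\otimes(m+1)}\kappa_{\mathbf x}(f)\bigr)(w_0,\dots,w_m).$$

*Proof.* Consider a normal word $W$ in $f$ whose letters match the colours of $w_0y_1\cdots y_mw_m$. If the position of some $y_i$ is inside an $R$, then (5) is the reciprocal of a polynomial of positive degree in $u_{y_i}$. The iterated limit is then zero.

Otherwise the $m$ positions of the $y_i$ are exposed. They are the only exposed positions, since $f\in\mathcal A_{\le m}$. Thus $W=W_0x_1W_1\cdots x_mW_m$, with $W_j\in B$ of degree $|w_j|$, and (5) equals $\prod_j\varphi(W_j)(w_j)$. These are exactly the nonzero terms on the right side. ∎

**Lemma 2.** *The map $\varphi$ is injective.*

*Proof.* The kernel is graded by degree. Suppose it contains a nonzero homogeneous element $f$, and choose one of least degree $n$. Then $n\geq1$. By (3), $f=R^j(g)$ for some $j\geq0$ and some $g\in\mathcal A\setminus B$. Since $R$ is injective on $H_+$, we have $\varphi(g)=0$.

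Let $m\ge1$ be the largest index for which $g$ has a nonzero component in $\mathcal A_m$. Lemma 1 gives $\varphi^{\otimes(m+1)}\kappa_{\mathbf x}(g)=0$ for all $\mathbf x\in X^m$. All tensor factors have degree less than $n$, and $\varphi$ is injective in those degrees. Hence every $\kappa_{\mathbf x}(g)$ vanishes, a contradiction. ∎

From now on we identify $\mathcal A^+$ with its image in $H$.

### 2.3 Shuffles

Write $ш$ for the shuffle product, and extend functions linearly to combinations of words. For $f\in H$ put
$$(\Delta f)(v,w)=(\partial_vf)(w)=f(v\,ш\,w).$$
The map $\Delta$ is the usual unshuffle coproduct [Re, Ch. 1]. It is an algebra homomorphism from $H$ to the algebra $H^{(2)}$ of all functions on the monoid $Y^*\times Y^*$. We have
$$\partial_\varnothing=\mathrm{id},\qquad \partial_v\partial_{v'}=\partial_{v\,ш\,v'},\qquad \partial_v(fg)=\sum_{v=v'v''}(\partial_{v'}f)(\partial_{v''}g).\tag{6}$$
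For $x\in X$ and $v\ne\varnothing$, the element $\partial_vx$ is a scalar.

Call $f\in H_+$ *alternal*, or *primitive*, if $f(v\,ш\,w)=0$ for all nonempty $v,w$. Equivalently, $\Delta f=f\otimes1+1\otimes f$. For $f\in\mathcal A$ defined over $k$, it suffices to check this when the letters of $vw$ are distinct, since one can then identify variables in (5). Up to renaming, these are finitely many identities.

All words in $v\,ш\,w$ have the same $u$-value $u(v)\oplus u(w)$. Therefore
$$f\text{ is primitive}\iff R(f)\text{ is primitive}.\tag{7}$$

Define
$$U=\{f\in\mathcal A^+:\Delta f\in\mathcal A^+\otimes\mathcal A^+\}.$$
This is a subalgebra, graded by degree, which contains all primitive elements of $\mathcal A$.

**Lemma 3.** *Let $f\in\mathcal A$ be defined over $k$. If $f$ has an addition law, then $f\in U$. If $f$ is additive, then $f$ is primitive.*

*Proof.* The functions in $H^{(2)}$ vanishing at $(\varnothing,\varnothing)$ form a Rota–Baxter algebra, with $R$ given by division by $u(v)\oplus u(w)$. The three maps $\Delta$, $h\mapsto h\otimes1$ and $h\mapsto1\otimes h$ are Rota–Baxter homomorphisms from $H_+$ to this algebra. The images of the last two commute.

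Hence $a_x=x\otimes1$ and $b_x=1\otimes x$ form a commuting pair. For every $g\in\mathcal A^+$ we have $g(a)=g\otimes1$, $g(b)=1\otimes g$ and $g(a+b)=\Delta g$. Both claims follow. ∎

## 3. The structure of $U$

Call a subspace of $H$ *stable* if every $\partial_v$ preserves it.

**Lemma 4.** *A finite-dimensional stable subspace $C$ satisfies $\Delta C\subset C\otimes C$. The space $U$ is the union of the finite-dimensional stable subspaces of $\mathcal A^+$. In particular, $U$ is stable.*

*Proof.* Choose a basis $(c_i)$ of $C$, and linear combinations of words $\omega_i$ with $c_j(\omega_i)=\delta_{ij}$. For $f\in C$,
$$\partial_vf=\sum_i(\partial_vf)(\omega_i)\,c_i=\sum_i(\partial_{\omega_i}f)(v)\,c_i .$$
Thus $\Delta f=\sum_i\partial_{\omega_i}f\otimes c_i\in C\otimes C$.

Conversely, if $\Delta f=\sum_i g_i\otimes h_i$ with $g_i,h_i\in\mathcal A^+$, then $\partial_vf=\sum_i g_i(v)h_i$. So the $\partial_vf$ span a finite-dimensional subspace of $\mathcal A^+$. It contains $f$, and it is stable by (6). ∎

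**Lemma 5.** *For each $m\ge0$, the space $U\cap\mathcal A_{\le m}$ is stable. If $m\ge1$, $f\in U\cap\mathcal A_{\le m}$ and $\mathbf x\in X^m$, then in $H^{\otimes(m+1)}$*
$$\kappa_{\mathbf x}(\partial_vf)=\sum_{v=v_0\cdots v_m}(\partial_{v_0}\otimes\cdots\otimes\partial_{v_m})\,\kappa_{\mathbf x}(f).\tag{8}$$

*Proof.* Let $f\in U\cap\mathcal A_{\le m}$, and choose $q\ge\max(m,1)$ with $\partial_vf\in\mathcal A_{\le q}$. Evaluate $f$ on both sides of
$$v\,ш\,(w_0y_1w_1\cdots y_qw_q)=\sum_{v=v_0\cdots v_q}(v_0\,ш\,w_0)\,y_1\,(v_1\,ш\,w_1)\cdots y_q\,(v_q\,ш\,w_q).$$
Take the $y_i$ distinct and of any prescribed colours, avoiding $v$, the $w_j$, and the variables in the coefficients of $f$ and $\partial_vf$. Apply Lemma 1 to $\partial_vf$ on the left and to $f$ on the right. This gives (8) with $q$ in place of $m$.

If $q>m$, the right side of that identity is zero for every $\mathbf x\in X^q$, so $\partial_vf\in\mathcal A_{\le q-1}$. Lowering $q$ repeatedly proves both assertions. ∎

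The following proposition is the key step.

**Proposition 6.** *With $U_0=U\cap B$, we have $U=\bigoplus_{m\ge0}U_0(VU_0)^m$.*

*Proof.* The right side lies in $U$, because $U$ is a subalgebra containing $X$. For the converse, let $f\in U\cap\mathcal A_{\le m}$ and induct on $m$. The case $m=0$ is trivial, so let $m\geq1$.

Let $C$ be the span of the $\partial_vf$. By Lemmas 4 and 5 it is a finite-dimensional stable subspace of $U\cap\mathcal A_{\le m}$. The tensors $\kappa_{\mathbf x}(c)$, for $c\in C$ and $\mathbf x\in X^m$, span a finite-dimensional space $E\subset B^{\otimes(m+1)}$.

For $0\le j\le m$, let $E_j\subset B$ be spanned by the elements obtained from tensors in $E$ by applying linear forms to all slots except slot $j$. Each $E_j$ is finite-dimensional, and $E\subset E_0\otimes\cdots\otimes E_m$.

We show that $\partial_vE_j\subset E_j$, by induction on $|v|$. This is clear for $v=\varnothing$. For nonempty $v$, apply (8) to $c\in C$. The left side lies in
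$$Z=H^{\otimes j}\otimes E_j\otimes H^{\otimes(m-j)},$$
since $\partial_vc\in C$. By induction, every term on the right with $|v_j|<|v|$ lies in $Z$. Exactly one term remains, namely $\partial_v$ applied to slot $j$ of $\kappa_{\mathbf x}(c)$. So this term also lies in $Z$. Applying linear forms to the other slots gives $\partial_vE_j\subset E_j$.

By Lemma 4, $E_j\subset U_0$. Hence the component $f_m\in\mathcal A_m$ of $f$ lies in $U_0(VU_0)^m\subset U$. The induction hypothesis applies to $f-f_m\in U\cap\mathcal A_{\le m-1}$. ∎

Put $U_{\mathcal C}=U\cap B_{\mathcal C}$. An intersection of tensor products of subspaces is the tensor product of the intersections. So Proposition 6, (2) and (4) give
$$U\cap\mathcal C\subset\bigoplus_{m}U_{\mathcal C}(VU_{\mathcal C})^m,\tag{9}$$
where $m\ge0$ in case I, $m\ge1$ in case II, and $m=1$ in case III.

**Lemma 7.** *The subalgebra $U_{\mathcal C}$ is stable.*

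*Proof.* In case I this is Lemma 5 with $m=0$. In cases II and III we induct on the degree. Constants cause no difficulty, so let $f=R(g)\in U_{\mathcal C}$ be homogeneous, with $g\in\mathcal C$.

Since $U_0$ is stable, we can write $\partial_vf=c_v+R(h_v)$ with $c_v\in K$ and $h_v\in\mathcal A$. By Lemma 4, the $h_v$ lie in a finite-dimensional space. From $g(v\,ш\,w)=(u(v)\oplus u(w))\,f(v\,ш\,w)$ we obtain
$$\partial_vg=u(v)c_v+u(v)R(h_v)+(1+\theta u(v))\,h_v.\tag{10}$$
Thus the $\partial_vg$ span a finite-dimensional stable subspace of $\mathcal A^+$, and so $g\in U$.

By (9), $g$ is a sum of products $b_0x_1b_1\cdots x_mb_m$, with $m\ge1$ in case II and $m=1$ in case III. The factors $b_i\in U_{\mathcal C}$ have smaller degree than $f$. The induction hypothesis, the product rule (6) and (4) therefore give
$$\partial_vg\in K\oplus\mathcal C\oplus R(\mathcal C).\tag{11}$$

Suppose $v\ne\varnothing$ and $h_v\ne0$. Using (3), write $h_v=\sum_{j=0}^dR^j(n_j)$ with $n_j\in N$ and $n_d\ne0$. By (10), the component of $\partial_vg$ in $R^{d+1}(N)$ is $u(v)R^{d+1}(n_d)$, which is nonzero. Since $\mathcal C\subset N$, (11) forces $d=0$ and $n_0\in\mathcal C$.

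Thus $\partial_vf\in B_{\mathcal C}$ for all $v$. Also $\partial_vf\in U$, because $U$ is stable. ∎

## 4. Proof of Theorem A

We use the Milnor–Moore theorem [MM]: in characteristic zero, a graded connected cocommutative bialgebra is the enveloping algebra of its Lie algebra of primitive elements. In particular it is generated by its primitive elements. Moreover, if it is generated as an algebra by a set $S$ of primitive elements, then by the Poincaré–Birkhoff–Witt theorem every primitive element is a Lie polynomial in $S$.

**The easy implications.** Letters are additive. If $f$ and $g$ are additive, so are $R(f)$ and $[f,g]$, because the mixed commutators vanish. Hence the elements of $\mathcal L$ are additive. Additive elements are alternal by Lemma 3.

The elements with an addition law form a subalgebra, and
$$R(p_1*\cdots*p_l)=R(p_1)\cdots R(p_l).\tag{12}$$
This proves the "only if" parts of statements 2 and 3.

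**Alternal elements lie in $\mathcal L$.** Let $P$ be the space of primitive elements of $\mathcal C$. It is graded by degree.

By Lemmas 4 and 7, $U_{\mathcal C}$ is a graded connected cocommutative bialgebra, with counit $f\mapsto f(\varnothing)$. By (7), its primitive elements form the space $R(P)$. Therefore
$$R(P)\text{ is a Lie subalgebra, and it generates }U_{\mathcal C}.\tag{13}$$

By (9) and (13), $P$ lies in the bialgebra generated by the primitive elements $X\cup R(P)$. Hence $P$ lies in the Lie algebra generated by $X\cup R(P)$. By the Jacobi identity, this Lie algebra is the sum of $R(P)$ and the Lie algebra generated by the elements
$$[\cdots[[x,R(p_1)],R(p_2)],\dots,R(p_l)],\qquad x\in X,\quad p_i\in P,\quad l\ge0.\tag{14}$$
Each element (14) lies in $\mathcal A_1$.

Let $f\in P$ be homogeneous of degree $n$, and assume that $P\subset\mathcal L$ in smaller degrees. Write
$$f=R(p)+\ell,$$
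where $p\in P$ has degree $n$, and $\ell\in N$ is a Lie polynomial of degree $n$ in homogeneous elements (14). The $p_i$ that occur have degree less than $n$, so they lie in $\mathcal L$. Hence the elements (14) that occur lie in $\mathcal L$.

* In case III, $f\in\mathcal A_1$. Taking components in $\mathcal A_1$ shows that $f$ is a linear combination of these elements (14). So $f\in\mathcal L$.
* In case II, $f\in N$, so $R(p)=0$ and $f=\ell\in\mathcal L$.
* In case I, $\ell\in\mathcal L$. If $p\neq0$, the largest index $j$ occurring in the decomposition (3) is smaller for $p$ than for $f$. A second induction, on this index, gives $p\in\mathcal L$. So $f\in\mathcal L$.

Thus $P=\mathcal L$, which proves statement 1.

**Addition laws.** If $f\in\mathcal C$ and $R(f)$ has an addition law, then $R(f)\in U_{\mathcal C}$ by Lemma 3. By (13), $R(f)$ is a polynomial without constant term in elements of $R(\mathcal L)$. Now (12) and the injectivity of $R$ give statement 2.

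In case I, Proposition 6 and (13) show that $U$ is generated by $X\cup R(\mathcal L)\subset\mathcal L$. With Lemma 3 this gives statement 3. All conclusions descend from $K$ to $k$, as noted in §2.2. ∎

**Proof of Corollary 1.** In weight zero, $\mathrm{Dend}(X)$ is the space $\mathcal C$ of case III, and $\iota$ maps the span of the trees onto $\mathcal L$. Since the trees generate $(GL^+,*)$, the image $\iota(GL^+)$ is spanned by the $*$-products of elements of $\mathcal L$. Apply Theorem A. ∎

**Proof of Corollary 3.** Since $R(\mathcal C)$ is a subalgebra, $\log\Phi=\sum_n R(\Omega_n)$ with $\Omega_n\in\mathcal C$ of degree $n$. The series $\Phi(a)$ and $\Phi(b)$ commute. So $\Phi$ is multiplicative exactly when every $R(\Omega_n)$ is additive. By Theorem A(1) and (7), this holds exactly when every $\Omega_n$ lies in $\mathcal L$. ∎

## 5. Proof of Theorem B

We work over $k$ again. The map $\iota$ commutes with substitution of letters, so we may enlarge $X$ as needed.

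### 5.1 One time order at a time

Let $\mathcal E$ have as basis the pairs $(w,\tau)$, where $w$ is a nonempty word with distinct letters and $\tau$ is a total order on these letters.

If $w$ and $w'$ have no common letter, define $(w,\tau)\prec(w',\tau')$ to be the sum of the pairs $(ww',\rho)$, over all total orders $\rho$ that extend $\tau$ and $\tau'$ and have their latest letter in $w$. Define $\succ$ in the same way, with the latest letter in $w'$. If $w$ and $w'$ share a letter, both products are zero.

The dendriform axioms
$$(a\prec b)\prec c=a\prec(b*c),\quad (a\succ b)\prec c=a\succ(b\prec c),\quad (a*b)\succ c=a\succ(b\succ c)$$
hold in $\mathcal E$. In each of them, both sides sum over the common extensions whose latest letter lies in $a$, $b$ or $c$, respectively.

Consider the homomorphism $\mathrm{Dend}(X)\to\mathcal E$ fixing the letters. If $T$ has distinct letters, induction shows that $e_T$ maps to the sum of all $(w,\tau)$ with $T(w,\tau)=T$. So a multilinear element $f$ has $\tau$-component
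$$f_\tau=\sum_wf\langle w,\tau\rangle\,w .$$

Fix $\tau$, and use the same symbol for its restrictions. Define the time of a multilinear element to be that of its latest letter. If $f$ and $g$ involve disjoint sets of letters, then
$$(f*g)_\tau=f_\tau g_\tau,\qquad (f\lhd g)_\tau=\begin{cases}[f_\tau,g_\tau]&\text{if $f$ is later than $g$},\\0&\text{otherwise.}\end{cases}\tag{15}$$

### 5.2 The image of a forest

For multilinear $f_1,\dots,f_l$ on disjoint sets of letters, put
$$\mathsf T(f_1,\dots,f_l)=\sum_{\sigma\in S_l}(\cdots(f_{\sigma(1)}\succ f_{\sigma(2)})\cdots)\succ f_{\sigma(l)} .$$
Its $\tau$-component is the product of the $(f_i)_\tau$ in order of increasing time. For $g$ on a further disjoint set of letters,
$$\mathsf T(f_1,\dots,f_l)*g=\mathsf T(f_1,\dots,f_l,g)+\sum_i\mathsf T(f_1,\dots,f_i\lhd g,\dots,f_l).\tag{16}$$
To see this, take $\tau$-components and move $g_\tau$ to the left, past every factor later than $g$. Passing $(f_i)_\tau$ produces a term in which that factor is replaced by $[(f_i)_\tau,g_\tau]$. By (15) these are exactly the terms of the last sum, since $f_i\lhd g$ then has the same time as $f_i$.

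Identity (16) has the same form as $F*t=Ft+F\curvearrowleft t$. Induction on the number of trees therefore gives
$$\iota(t_1\cdots t_l)=\mathsf T(\iota t_1,\dots,\iota t_l).\tag{17}$$

We now prove $\iota(F)_\tau=\Lambda_\tau(F)$ by induction on the number of vertices. It is clear for one vertex. For a forest with at least two trees, it follows from (17).

It remains to treat a tree $r[F]$. Let words act on the right by $a\cdot(z_1\cdots z_q)=[\cdots[a,z_1],\dots,z_q]$. Then $a\cdot L=[a,L]$ for every Lie polynomial $L$. By the definition of grafting, $r[F']\curvearrowleft t=r[F'*t]$ for every forest $F'$. Hence, for trees $s_i$ on disjoint vertex sets,
$$r[s_1*\cdots*s_q]=(\cdots(r\curvearrowleft s_1)\cdots)\curvearrowleft s_q .$$
By induction, each $\iota(s_i)_\tau$ is a Lie polynomial. By (15), the image of the displayed element has $\tau$-component $r\cdot\iota(s_1*\cdots*s_q)_\tau$ if $r$ is the latest letter, and $0$ otherwise.

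The forest $F$ is a linear combination of such products $s_1*\cdots*s_q$. So $\iota(r[F])_\tau$ equals $r\cdot\Lambda_\tau(F)$ if $r$ is the latest letter, and $0$ otherwise. This is $\Lambda_\tau(r[F])$.

A product of Lie monomials in distinct letters has all its coefficients in $\{0,\pm1\}$. This proves statement 1.

### 5.3 Inversion

Put $F^\sharp=\sum_{w\in\mathrm{Lin}(F)}w$. Then
$$(t_1\cdots t_l)^\sharp=t_1^\sharp\,ш\cdots ш\,t_l^\sharp,\qquad r[F]^\sharp=rF^\sharp .$$
Let $(\cdot\mid\cdot)$ be the pairing for which the words are orthonormal. We claim that for forests $F,G$ on the same set $I$, with $F$ compatible with $\tau$,
$$(\Lambda_\tau(G)\mid F^\sharp)=\delta_{F,G}.\tag{18}$$
We may assume that $G$ is compatible too, and we induct on $|I|$. The case $|I|=1$ is clear.

Suppose $F=r[F']$ is a tree. Then $r$ is the latest letter, so it occurs in the last factor of $\Lambda_\tau(G)$. Every word of $F^\sharp$ begins with $r$. Hence the pairing vanishes unless $G$ is a tree $r[G']$. In that case the part of $\Lambda_\tau(G)$ beginning with $r$ is $r\Lambda_\tau(G')$, and the induction hypothesis applies.

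Suppose $F=t_1\cdots t_l$ with $l\ge2$. The shuffle product is adjoint to the unshuffle coproduct, and the factors of $\Lambda_\tau(G)$ are primitive. Hence the pairing vanishes unless each tree of $G$ has all its vertices in a single $t_i$. In that case it equals $\prod_i(\Lambda_\tau(G_i)\mid t_i^\sharp)$, where $G_i$ is the part of $G$ on the vertices of $t_i$. The induction hypothesis applies again. This proves (18).

Now let $F$ and $G$ be decorated forests, and let $\tau$ be compatible with $F$. Planar binary trees have no nontrivial automorphisms. So statement 1 gives, for a word $w$ listing the vertices of $F$,
$$\iota(G)\langle w,\tau\rangle=\sum_\beta(\Lambda_\tau(\beta G)\mid w),\tag{19}$$
where $\beta$ runs over the decoration-preserving bijections from the vertices of $G$ to those of $F$. Sum over $w\in\mathrm{Lin}(F)$ and use (18). The result is $|\mathrm{Aut}\,F|$ if $G\cong F$, and $0$ otherwise. Thus, for $g\in GL^+$, the number $c_F(\iota g)$ is the coefficient of $F$ in $g$, for every compatible $\tau$.

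Conversely, suppose that every $c_F(f)$ is independent of $\tau$. Put $f'=f-\iota\bigl(\sum_Fc_F(f)F\bigr)$; the sum is finite. Fix a decorated set $I$ of size $n$ and a total order $\tau$ on it. By the preceding paragraph, the linear form $w\mapsto f'\langle w,\tau\rangle$ vanishes on $F^\sharp$ for every forest $F$ on $I$ compatible with $\tau$.

There are $n!$ such forests, since each vertex chooses either a later vertex as its parent or no parent. By (18), the $F^\sharp$ are linearly independent, so they span all words listing $I$. Hence $f'\langle w,\tau\rangle=0$ for all $w$. As $I$ and $\tau$ were arbitrary, $f'=0$. ∎

## 6. Proof of Corollary 2

Take $X=\{x\}$ and $\theta=0$, and let $f$ have degree $n$. Number the vertices of a binary tree $T$ from left to right. Chapoton's mould of $T$ is [Ch2, §3]
$$\psi(T)=\prod_{v\in T}\Bigl(\sum_{i\in T_v}u_i\Bigr)^{-1},$$
where $T_v$ is the subtree rooted at $v$. By (5), this is $\varphi(R(e_T))(y_1\cdots y_n)$, for distinct letters $y_i$ and $u_i=u_{y_i}$. So the equivalence of statements 1 and 2 follows from (7) and case III of Theorem A(1).

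View permutations as words in $1,\dots,n$. The Loday–Ronco image of $f$, in the convention of [FMNT, §2], is $\hat f=\sum_{\sigma\in S_n}f\langle\sigma,<\rangle\,\sigma$. If $f$ is the image of a combination of trees, then $\hat f$ is a Lie element by (19). So statement 1 implies statement 3.

Finally, suppose that $\hat f$ is a Lie element. For a total order $\tau$ on $y_1,\dots,y_n$, let $s(\tau)=\prod_{i=1}^nS_i^{-1}$, where $S_i$ is the sum of the variables of the $i$ earliest letters. Then $\psi(T)=\sum_\tau s(\tau)$, summed over the orders in which each vertex of $T$ is later than its descendants (see [CHNT]). Indeed, for positive real $u_i$, both sides equal the integral of $\prod_i t_i^{u_i-1}$ over the corresponding part of $[0,1]^n$. So they agree as rational functions over $\mathbb Q$.

Consequently, for every word $w$ listing $y_1,\dots,y_n$,
$$\varphi(R(f))(w)=\sum_\tau s(\tau)\,f\langle w,\tau\rangle .$$
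For each $\tau$, the polynomial $\sum_wf\langle w,\tau\rangle\,w$ is $\hat f$ with its letters renamed. It is therefore a Lie polynomial, and so it is orthogonal to all shuffles of two nonempty words. Hence $R(f)$ is alternal, and statement 3 implies statement 2. ∎

In particular, the Lie elements of the Loday–Ronco algebra lie in every pre-Lie subalgebra of $\bigoplus_n kS_n$ that contains the generator of degree one.
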